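# Asymptotic equivalence for infinite activity Lévy processes and Gaussian white noise: the sharp sampling condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Lévy process in $\mathbb R^d$ with infinitely many small jumps, and possibly a Gaussian part, is sampled with step $\Delta_n$ up to a time $T_n\to\infty$. Its Lévy density, relative to a reference measure of index $\alpha\in[0,2)$, ranges over a Hölder ball. We find the necessary and sufficient condition on $\Delta_n$ for the sample to be asymptotically equivalent, in Le Cam's sense, to the whole path and to a white noise observation of the Lévy density. The condition changes form at a critical smoothness. We also prove that at slower sampling rates the sample remains globally equivalent to a white noise model with a blurred drift. For stable and tempered stable reference measures this includes a fixed sampling step.

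## 1. Introduction

Many jump models in use, such as the gamma, normal inverse Gaussian and tempered stable processes, jump infinitely often in every time interval. If a path is recorded continuously, all jumps are visible and the Lévy measure is the intensity of an observed Poisson process. If only $X_{\Delta_n},\dots,X_{n\Delta_n}$ are recorded, each jump is contaminated by everything else that happens in the same interval. Estimation then becomes a deconvolution problem with unknown error law [18]. How fast must one sample for these two problems to be the same? And which Gaussian model describes the data when sampling is slower?

Le Cam's theory makes these questions precise. For experiments $\mathscr E=(P_\theta)$ and $\mathscr E'=(P'_\theta)$, put
$$\delta(\mathscr E,\mathscr E')=\inf_{\mathsf K}\sup_\theta\|\mathsf KP_\theta-P'_\theta\|_{TV},\qquad \mathbf\Delta(\mathscr E,\mathscr E')=\max\{\delta(\mathscr E,\mathscr E'),\delta(\mathscr E',\mathscr E)\},$$
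where $\mathsf K$ runs over Markov kernels and total variation takes values in $[0,1]$. When $\mathbf\Delta\to0$, every decision problem with bounded loss has the same asymptotic risks in both experiments.

The nonparametric theory began with Brown and Low [6] and Nussbaum [21]. For Poisson processes on an interval, sharp results are in [5, 22]. For Lévy measures, after [11], Mariucci [17] proved equivalence with the model
$$dy(x)=\sqrt{f(x)}\,dx+\frac{dW(x)}{2\sqrt{T_n\,g(x)}},\qquad T_n=n\Delta_n,\tag{1.1}$$
where $g$ is the density of a reference Lévy measure and $fg$ is the true one. That paper treats real pure jump processes. Its bound for discrete data needs at least $n\Delta_n^2\to0$, and its worked examples with infinite activity are one-parameter families.

Other work on discrete data gives Donsker theorems [19, 20], local asymptotic normality [24], parametric information calculations [1, 9] and Gaussian approximations of the small jumps [8]. We know of no earlier necessary and sufficient sampling condition, and of no global equivalence at low frequency, for nonparametric models with infinite activity.

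We answer both questions when $g(x)\asymp|x|^{-d-\alpha}$ near the origin and $f$ has smoothness $s>\max(d,\alpha)/2$. No smoothness or symmetry of $g$ is assumed. For example, for a real pure jump process with $0<\alpha<2$, the sample is asymptotically equivalent to (1.1) if and only if
$$\Delta_nT_n^{\frac{\alpha}{2s-\alpha}}\to0\quad\big(s<\tfrac{3\alpha}2+\alpha^2\big),\qquad\qquad \Delta_nT_n^{\frac{1+2\alpha}{4s+2}}\to0\quad\big(s>\tfrac{3\alpha}2+\alpha^2\big),$$
with an extra factor $\sqrt{\log T_n}$ at the critical smoothness. In the first regime the obstruction comes from jumps of vanishing size, and in the second from jumps of order one. In particular, $n\Delta_n^2\to0$ is in general neither necessary nor sufficient. Beyond the threshold, the correct Gaussian model is obtained by replacing $fg$ with the density of an increment divided by $\Delta_n$.

The Gaussian approximation adapts the martingale embedding method of Eldan, Mikulincer and Zhai [10] to likelihood ratios, and is globalized by sample splitting as in [21]. The threshold comes from matching bounds, location by location and scale by scale, on the information lost through sampling. That such losses should be added in squares is suggested by work on additional observations [15, 2]. We use no result of [17]. Lemma 4.8 of its arXiv version removes the small jumps by subtracting an independent copy of them, which does not cancel them. Their effect is what we have to quantify.

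Section 2 gives the setting and the theorems, and Section 3 gives examples. Proofs are in Sections 4 and 5. The Appendix lists the standard facts that we use.

## 2. Assumptions and main results

### 2.1. The parameter space

Fix a Lévy measure $\nu_0(dx)=g(x)dx$ on $\mathbb R^d$ and a covariance matrix $\Sigma$. We assume the following.

**(H1)** $\nu_0$ is concentrated on a closed convex set $I\ni0$ with nonempty interior. For some $\alpha\in[0,2)$, the function $|x|^{d+\alpha}g(x)$ is bounded, and is bounded away from zero on bounded subsets of $I\setminus\{0\}$.

**(H2)** One of three cases holds:

- **(G)** $\Sigma=0$ and $\alpha=0$. We put $\beta=0$.
- **(S)** $\Sigma=0$ and $\alpha>0$. We put $\beta=\alpha$.
- **(B)** $\Sigma$ is positive definite and $\alpha>0$. We put $\beta=2$.

Fix $s>\max(d,\alpha)/2$, $\kappa\in(0,1)$, $M>0$ and $R\ge1$. With $C^s$ the Hölder space on $\mathbb R^d$, let
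$$\mathscr F=\{f:\ f\ge\kappa,\ \ \|f-1\|_{C^s}\le M,\ \ f(0)=1,\ \ f(x)=1\text{ for }|x|\ge R\}.$$
If $I$ is bounded, $R$ can be taken so large that the last constraint concerns only points outside $I$.

A continuous record determines $\Sigma$, $\alpha$ and $f(0)$ without error, which is why they are held fixed. The conditions $f(0)=1$ and $s>\alpha/2$ ensure $\int(\sqrt f-1)^2d\nu_0\le C$, as required in [17]. The condition $s>d/2$ is the usual one for a Gaussian approximation; see [7].

### 2.2. Definition of the experiments

Under $P_f$, the process $X$ has triplet
$$\Big(\int_{|x|\le1}x\,(f(x)-1)\,\nu_0(dx),\ \Sigma,\ f\nu_0\Big).$$
Adding a known drift changes nothing. We always assume $\Delta_n\le1$, and write $p_f$ for the Lebesgue density of $X_{\Delta_n}$. We consider four experiments indexed by $\mathscr F$:

- $\mathscr P_n$ observes $(X_t)_{t\le T_n}$.
- $\mathscr Q_n$ observes $(X_{i\Delta_n})_{i\le n}$.
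- $\mathscr W_n$ observes (1.1) on $I$. It is the Gaussian shift with drift $2\sqrt{T_n}(\sqrt f-1)\in L^2(\nu_0)$.
- $\mathscr G_n$ observes
$$dy(x)=\sqrt{p_f(x)/\Delta_n}\;dx+\frac{dW(x)}{2\sqrt{T_n}},\qquad x\in\mathbb R^d.$$

### 2.3. Main results

**Theorem 2.1.** *Assume (H1) and (H2), and let $T_n\ge1$. The constants $c,C>0$ below do not depend on $n$ or $\Delta_n$.*

*(a) For every $\eta>0$, we have $\mathbf\Delta(\mathscr Q_n,\mathscr G_n)\le CT_n^{-c}$ whenever $\Delta_n\le T_n^{-\eta}$.*

*(b) The same bound holds for all $\Delta_n\in(0,1]$ if $\alpha>0$, $I=\mathbb R^d$ and, for some $C_0$,*
$$g(x+y)\le C_0e^{C_0|y|}g(x)\quad\text{whenever }|x|\ge1,\ |x+y|\ge1.\tag{2.1}$$

*(c) $\mathbf\Delta(\mathscr P_n,\mathscr W_n)\le CT_n^{-c}$.*

Define the critical smoothness $s_*=\beta+\frac\alpha2+\frac{\alpha\beta}{d}$, and put
$$\varepsilon_n=\begin{cases}
\Delta_nT_n^{\frac d{4s+2d}}\log T_n&\text{in case (G)},\\[2pt]
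\Delta_nT_n^{\frac{d+2\beta}{4s+2d}}&\text{in cases (S) and (B), if }s>s_*,\\[2pt]
\Delta_nT_n^{\frac\alpha{2s-\alpha}}\sqrt{\log T_n}&\text{in case (S), if }s=s_*,\\[2pt]
\Delta_nT_n^{\frac\alpha{2s-\alpha}}&\text{in case (S), if }s<s_*,\\[2pt]
\Delta_nT_n^{\frac2{2s-\alpha}}\log T_n&\text{in case (B), if }s\le s_*.
\end{cases}$$

**Theorem 2.2.** *Assume (H1), (H2) and $T_n\to\infty$. Then*
$$\mathbf\Delta(\mathscr Q_n,\mathscr W_n)\to0\iff\mathbf\Delta(\mathscr Q_n,\mathscr P_n)\to0\iff\varepsilon_n\to0 .$$
*If $\varepsilon_n\to\infty$, both distances tend to $1$.*

**Remark 2.3.** The five lines come from one criterion. Drop the index $n$ from $\Delta_n$ and $T_n$, and put
$$\Psi(r)=\begin{cases}r^{-\beta},&\beta>0,\\ \log(e/r),&\beta=0,\end{cases}\qquad r_T(\rho)=\Big(\frac{\rho^{d+\alpha}}T\Big)^{\frac1{2s+d}},\qquad x_T=T^{-\frac1{2s-\alpha}}.$$
Let $\tau=\sqrt{\Delta\log(e/\Delta)}$ in case (B), and $\tau=0$ otherwise. The criterion is
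$$\mathcal R^2:=\int_{x_T}^1\big(\Delta\Psi(r_T(\rho))\big)^2\Big(\frac\rho{r_T(\rho)}\Big)^d\frac{d\rho}\rho\to0\qquad\text{and}\qquad\frac\tau{x_T}\to0.\tag{2.2}$$
At distance $\rho\ge x_T$ from the origin, the continuous record resolves $f$ on cells of diameter $r_T(\rho)$. Sampling destroys a fraction of order $1\wedge\Delta\Psi(r)$ of the information in a cell of diameter $r$, and $\mathcal R^2$ adds up the squared losses. A Gaussian part also hides the jumps that are smaller than a constant times $\tau$.

## 3. Examples

Here $d=1$. When we write $\Delta_n=n^{-a}$, it is understood that $0<a<1$.

**Example 3.1** (Gamma type). Let $\Sigma=0$ and $g(x)=x^{-1}$ on $(0,1]$. Then $\mathscr Q_n$ is asymptotically equivalent to $\mathscr W_n$ if and only if
$$n\Delta_n^{4s+3}(\log T_n)^{4s+2}\to0.$$
For the truncated gamma family $f(x)=e^{-\lambda x}$, $0<\lambda\le\lambda_0$, equivalence holds for $\Delta_n=n^{-a}$ with every $a>0$. The range in [17, Example 3.2] is $a>1/2$.

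**Example 3.2** (Infinite variation). Let $\Sigma=0$ and $g(x)=x^{-2}$ on $\mathbb R_+$, the reference measure of [17, Example 3.3]. The necessary and sufficient condition is
$$n\Delta_n^{2s}\to0\ \ (\tfrac12<s<\tfrac52),\qquad n\Delta_n^5\log^2T_n\to0\ \ (s=\tfrac52),\qquad n^3\Delta_n^{4s+5}\to0\ \ (s>\tfrac52).$$
Thus $n\Delta_n^2\to0$ is insufficient for $s<1$ and unnecessary for $s>1$.

**Example 3.3** (Tempered stable jumps and Brownian motion). Let $g(x)=|x|^{-1-\alpha}e^{-\lambda|x|}$ on $\mathbb R$, with $0<\alpha<2$ and $\lambda\ge0$. With or without a Gaussian part, $\mathscr Q_n$ is asymptotically equivalent to $\mathscr G_n$ for every sequence $\Delta_n\le1$ with $T_n\to\infty$. If $\Sigma>0$ and $s\le2+5\alpha/2$, it is asymptotically equivalent to $\mathscr W_n$ if and only if
$$T_n(\Delta_n\log T_n)^{s-\alpha/2}\to0.$$

## 4. Proofs of the main results

We write $\Delta,T$ for $\Delta_n,T_n$ and take $T$ large. Constants are uniform over $\mathscr F$, $n$ and $\Delta$. The norm of $L^2(\nu_0)$ is $\|\cdot\|$, the supremum norm on $I$ is $\|\cdot\|_\infty$, and
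$$\|h\|_*=\|h\|_\infty+\sqrt\Delta\,\|h\|,\qquad H^2(f,f')=\int(\sqrt{p_f}-\sqrt{p_{f'}})^2 .$$
Let $C^s_0$ be the space of $h\in C^s$ that vanish at $0$ and outside $B(0,R)$. For $f,f_0\in\mathscr F$, the functions $f-f_0$ and $f/f_0-1$ lie in a fixed ball of $C^s_0$. By (H1),
$$\int(1\wedge|x|/r)^q\,\nu_0(dx)\le C_q\Psi(r)\qquad(q>\alpha,\ r\le1).\tag{4.1}$$

### 4.1. Proof of Theorem 2.1

The proof has three steps.

- Step 1 is a dimension-free Gaussian approximation of i.i.d. experiments (Lemma 4.1).
- Step 2 applies it to the increments, near a given $f_0$ (Lemmas 4.2 and 4.3).
- Step 3 finds a suitable $f_0$ from the data in both experiments (Lemmas 4.4–4.6).

**Lemma 4.1.** *Let $P$ and $(1+u_\theta)P$, $\theta\in\Theta$, be probability measures. Let $v$ be a measurable map into a separable Hilbert space, and let $a_\theta$ be vectors of that space. Suppose that $K\ge1$, $\Lambda\ge3$, $\zeta\le1$ and, with expectations under $P$,*
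$$|u_\theta|\le\omega\le\tfrac12,\quad nEu_\theta^2\le K,\quad|v|\le1,\quad nE|v|^2\le\Lambda,\quad|a_\theta|\le\zeta,\quad nE(u_\theta-\langle a_\theta,v\rangle)^2\le\zeta^2.$$
*Then the Le Cam distance between $n\ge2$ independent observations and the Gaussian shift with drift $\sqrt n\,u_\theta\in L^2(P)$ is at most*
$$C(\log\Lambda)^{3/2}(\zeta+\omega\sqrt K)+CK^{1/2}n^{-1/4}.$$

*Proof.* By Fact A.1 we may take $\Theta$ finite. After projecting on the span of the $a_\theta$, we may take $v$ with values in $\mathbb R^D$. We drop $\theta$ from $u$ and $a$.

Put $p=1/n$. Under a measure $\mathbb P$, let $\xi_1,\dots,\xi_{n^2}$ be i.i.d. with law $P$. Let $B_i$ be independent Brownian motions started at $p$, with exit times $\sigma_i$ from $(0,1)$. Put $w(t)=\mathbb P(\sigma_1>t)/p$. Then $\int w=1-p$. The reflection principle for $t\le1$, and the Markov property at time $1$, give $w(t)\le Ct^{-1/2}e^{-t}$.

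Define $\mathbb P_\theta=\prod_i(1+u(\xi_i)B_i(\sigma_i))\,\mathbb P$. The list of those $\xi_i$ with $B_i(\sigma_i)=1$ is sufficient. It is a sample from $(1+u)P$ of independent size $N\sim\mathrm{Bin}(n^2,p)$. By deleting observations or adding draws from $P$, we see that $(\mathbb P_\theta)$ is within $(E|N-n|\,Eu^2)^{1/2}\le K^{1/2}n^{-1/4}$ of the original experiment.

Let $M_t$ be the matrix with rows $1_{t<\sigma_i}v(\xi_i)^\top$. Append $D$ zero rows to it, and append $D$ further independent Brownian motions to $B=(B_i)$. Write $M_t=U_tC_t^{1/2}$, where $C_t=M_t^\top M_t$ and $U_t$ is an isometry chosen measurably. Then $\tilde B=\int U_t^\top dB_t$ is a Brownian motion under $\mathbb P$.

Put $G_t=\mathbb EC_t=w(t)\,nEvv^\top$. Let $\mathbb P'_\theta$ be the Girsanov transform of $\mathbb P$ whose density is the stochastic exponential of $\int\langle G_t^{1/2}a,d\tilde B_t\rangle$. The family $(\mathbb P_\theta')$ is equivalent to the Gaussian shift with drift $\sqrt{(1-p)n}\,\langle a,v\rangle$. This drift is within $\zeta+2p\sqrt K$ of $\sqrt n\,u$.

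Under $\mathbb P_\theta$, the $\xi_i$ have law $(1+pu)P$, and $B_i$ has drift $1_{t<\sigma_i}u(\xi_i)/(1+u(\xi_i)B_i(t))$. Moreover, $\mathbb P_\theta(\xi_i\in dx,\sigma_i>t)$ lies between $(1\pm\omega)\,p\,w(t)P(dx)$. Under $\mathbb P'_\theta$, the process $B$ has drift $U_tG_t^{1/2}a$. Comparing both drifts with $M_ta$ gives
$$\mathrm{KL}(\mathbb P_\theta,\mathbb P'_\theta)\le\frac Kn+C(\zeta^2+\omega^2K)+\int_0^\infty\mathbb E_\theta\big|(C_t^{1/2}-G_t^{1/2})a\big|^2dt.\tag{4.2}$$

Let $G'=\mathbb E_\theta C_t$, so that $(1-\omega)G_t\le G'\le(1+\omega)G_t$. For nonnegative matrices,
$$(A_1^{1/2}-A_2^{1/2})a=\frac1\pi\int_0^\infty\sqrt\mu\,(A_1+\mu)^{-1}(A_1-A_2)(A_2+\mu)^{-1}a\,d\mu .$$
The range $\mu\le1$ contributes at most $|a|$. For $\mu>1$, put $j(\mu)=\mu^{-1}\min(1,\sqrt{\|G'\|/\mu})$.

First take $(A_1,A_2)=(C_t,G')$. Independence and $|v|\le1$ give $\mathbb E_\theta|(C_t-G')y|^2\le y^\top G'y$ for every fixed $y$. So the integrand has $L^2(\mathbb P_\theta)$ norm at most $|a|\,j(\mu)$.

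Next take $(A_1,A_2)=(G',G_t)$. Here $|x^\top(G'-G_t)y|\le2\omega|G'^{1/2}x|\,|G_t^{1/2}y|$. So the integrand has norm at most $2\omega|G_t^{1/2}a|\,j(\mu)$.

Since $\|G'\|\le2\Lambda w(t)$, we obtain
$$\mathbb E_\theta\big|(C_t^{1/2}-G_t^{1/2})a\big|^2\le C\big(\zeta^2+\omega^2Kw(t)\big)\log^2(2+\Lambda w(t)).$$
Use this for $t\le\log\Lambda$, and the trivial bound $C\Lambda\zeta^2w(t)$ for larger $t$. The integral in (4.2) is then at most $C(\zeta^2+\omega^2K)\log^3\Lambda$. Pinsker's inequality completes the proof. ∎

We next decompose $C^s_0$ by scale and location. Let $J=I\cap\bar B(0,2R)$. By convexity, $I\cap B(y,r)$ contains a ball of radius $cr$ whenever $y\in J$ and $r\le1$.

For dyadic $r\le1$, choose a maximal $r$-separated set $\Gamma_r\subset J$. Choose functions $\chi_{r,y}$, $y\in\Gamma_r$, with values in $[0,1]$, support in $B(y,2r)$ and Lipschitz constant $C/r$, whose sum is $1$ on $J$. Let $\chi_0$ be a Lipschitz cutoff that equals $1$ on $B(0,R)$ and $0$ outside $B(0,2R)$.

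Let $P_{r,y}h$ be the least squares polynomial of degree $\lceil s\rceil$ for $h$ on a ball of radius $cr$ in $I\cap B(y,r)$. If $|y|\le3r$, subtract from it its value at $0$. For $\lambda=(r,y,y')$ with $r<1$, $y\in\Gamma_r$, $y'\in\Gamma_{2r}$ and $|y-y'|\le6r$, put
$$h_\lambda=\chi_0\,\chi_{r,y}\,\chi_{2r,y'}\,(P_{r,y}h-P_{2r,y'}h).$$
For $\lambda=(1,y)$, put $h_\lambda=\chi_0\chi_{1,y}P_{1,y}h$. Let $\pi_\lambda h$ be the coefficient vector of the polynomial factor of $h_\lambda$, in the variable $(x-y)/r$.

Write $r_\lambda=r$ and $y_\lambda=y$, and set
$$\rho_\lambda=|y|+r,\quad m_\lambda=r^d\rho_\lambda^{-d-\alpha},\quad c_\lambda=m_\lambda^{1/2}\pi_\lambda,\quad z_\lambda=Tm_\lambda r^{2s},\quad W_\lambda=\max(z_\lambda,z_\lambda^{-1})^{\epsilon_0}.$$
Here $\epsilon_0>0$ is a small constant, subject to finitely many conditions below. Finally, let
$$e(b)=\frac{d(2s-\alpha)-2b(d+\alpha)}{2s+d}.$$

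**Lemma 4.2.** *The following hold for $h$ in a fixed ball of $C_0^s$.*

*(i) $h=\sum h_\lambda$, pointwise on $I$ and in $L^2(\nu_0)$. Each $h_\lambda$ vanishes at $0$, is supported in $B(y_\lambda,2r_\lambda)$ and has Lipschitz constant at most $C|\pi_\lambda h|/r_\lambda$. Moreover,*
$$\|h_\lambda\|\le C|c_\lambda h|\le C'\|h1_{B(y_\lambda,8r_\lambda)}\|,\qquad T|c_\lambda h|^2\le Cz_\lambda .$$

*(ii) For each fixed $A$ and all $x$, we have $\sum_\lambda W_\lambda^{-1}1\{|x-y_\lambda|\le Ar_\lambda\}\le C_A$. Consequently, for any set $\mathcal I$ of indices,*
$$\Big\|\sum_{\mathcal I}h_\lambda\Big\|^2\le C\sum_{\mathcal I}W_\lambda|c_\lambda h|^2,\qquad\sum_\lambda W_\lambda^{-1}|c_\lambda h|^2\le C\|h\|^2.\tag{4.3}$$

*(iii) If $0\le b<s$ and $\epsilon_0$ is small enough, then*
$$\sum_{\rho\le\rho_\lambda<2\rho}W_\lambda^5\,r_\lambda^{-2b}\min(1,z_\lambda)\le Cx_T^{-2b}(\rho/x_T)^{e(b)}.\tag{4.4}$$
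*In particular, $\sum_\lambda W_\lambda^5\min(1,z_\lambda)\le CT^{d/(2s+d)}$.*

*(iv) There is a bounded map $k:I\to\ell^2$ with $\int|k|^2d\nu_0<\infty$ such that $h=\langle a_h,k\rangle$ on $I$, where $|a_h|\le C\|h\|_\infty^c$.*

*Proof.* (i) The partial sums telescope to $\chi_0\sum_y\chi_{r,y}P_{r,y}h$ on $I$. Taylor's formula and $h(0)=0$ give $P_{r,y}h-h=O(r^s)$ on $B(y,8r)$. This proves pointwise convergence and
$$|\pi_\lambda h|\le C\min(\|h\|_\infty,r_\lambda^s).$$
If the cutoffs in $h_\lambda$ do not vanish at $0$, then the polynomials do. The norm bounds follow from (H1), using $|h_\lambda(x)|\le C|\pi_\lambda h||x|/r_\lambda$ near the origin. Convergence in $L^2(\nu_0)$ follows from the domination $\sum|h_\lambda|\le|a_h||k|$ obtained in (iv).

(ii) At each scale $r$, boundedly many indices contribute. For these, $z_\lambda\asymp Tr^{2s+d}(r+|x|)^{-d-\alpha}$. The last expression grows by a factor of at least $2^{2s-\alpha}>1$ when $r$ doubles, so the sum is bounded by geometric series. Then (4.3) follows from (i) and the Cauchy–Schwarz inequality.

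(iii) The shell contains at most $C(\rho/r)^d$ indices of scale $r$, and for these $z_\lambda\asymp(r/r_T(\rho))^{2s+d}$. Since $b<s$, the terms decay geometrically on both sides of $r=r_T(\rho)$. So the sum is at most $Cr_T(\rho)^{-2b}(\rho/r_T(\rho))^d$, which is (4.4). For the last claim, take $b=0$ and sum over dyadic $\rho\le C$.

(iv) By (i), $h_\lambda(x)=\langle\pi_\lambda h,k_\lambda(x)\rangle$, where $k_\lambda$ is supported in $B(y_\lambda,2r_\lambda)$ and $|k_\lambda(x)|\le C(1\wedge|x|/r_\lambda)$. Fix $\alpha/2<\gamma<s\wedge1$, and put
$$w_\lambda=\rho_\lambda^\gamma(r_\lambda/\rho_\lambda)^c,\qquad k=(w_\lambda k_\lambda),\qquad a_h=(\pi_\lambda h/w_\lambda).$$
Then $k$ has bounded support and $|k(x)|\le C|x|^\gamma$. Also, summing over dyadic $r$ and $\rho$,
$$|a_h|^2\le C\|h\|_\infty^{2c}\sum_{r\le\rho\le C}(\rho/r)^{d+2c}\,r^{2s(1-c)}\rho^{-2\gamma}.$$
The series converges for small $c$, because $2s>d$ and $s>\gamma$. ∎

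Fix $f_0\in\mathscr F$. For $f\in\mathscr F$, put $h=f/f_0-1$, and let $L_f$ be the likelihood ratio with respect to $P_{f_0}$ of the path on $[0,\Delta]$. Let $\mathcal A$ be either $\sigma(X_\Delta)$ or the $\sigma$-field of that path. Put $u_f=E[L_f\mid\mathcal A]-1$, with expectations under $f_0$. By (A.4) and Jensen's inequality,
$$E|u_f|^p\le C_p\,\Delta\,\|f-f_0\|_*^{p-2}\qquad(p\ge2).\tag{4.5}$$

**Lemma 4.3.** *Fix $\eta>0$. Suppose that for all $f$ in a set $U\subset\mathscr F$,*
$$\|f-f_0\|_*\le\omega,\qquad nE(\sqrt{1+u_f}-1)^2\le K,$$
*where $1\le K\le T^{1/2-\eta}$ and $\omega^2K\le T^{-\eta}$. Then $nEu_f^2\le CK$. On $U$, the experiment of $n$ independent observations of $\mathcal A$ is within $CT^{-c}$ of the Gaussian shifts with drifts $\sqrt n\,u_f$ and $2\sqrt{n(1+u_f)}$.*

*Proof.* Fix a small $\epsilon>0$. By (4.5) with $p$ large,
$$nE\,u_f^2\,1\{|u_f|>\omega T^\epsilon\}\le C/T.$$
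Hence $nEu_f^2\le CK$. Since $|2(\sqrt{1+x}-1)-x|\le\min(x^2,|x|)$, the two drifts differ by a fixed vector plus $O(T^{-c})$. We may also truncate $u_f$ at $\omega T^\epsilon$ and recentre it, at a cost $O(T^{-1/2})$.

By Lemma 4.2(iv),
$$L_f=1+\sum_{j\ge1}\langle a_h^{\otimes j},V_j\rangle,$$
where $V_j$ is the $j$-fold iterated integral of $k$ against the compensated jump measure on $[0,\Delta]$. Induction with (A.4) gives $E|V_j|^p\le C_{j,p}\Delta$ for $p\ge2$. Since $\|h\|\le C|a_h|\le C\omega^c$, there is a fixed $j_0$ such that the terms with $j>j_0$ have total second moment at most $C/(nT)$.

Put
$$V=E[(V_1,\dots,V_{j_0})\mid\mathcal A],\qquad v=T^{-\epsilon}V1\{|V|\le T^\epsilon\},\qquad a_f=T^\epsilon(a_h,\dots,a_h^{\otimes j_0}).$$
The moment bounds give $nE(u_f-\langle a_f,v\rangle)^2\le C/T$ and $nE|v|^2\le CT$. Also $|a_f|\le CT^\epsilon\omega^c$. For small $\epsilon$, Lemma 4.1 gives the result. ∎

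For $r\le1$, put
$$\mu_r=-\Delta\int_{r<|x|\le1}x\,\nu_0(dx),\qquad Y=X_\Delta-\mu_r.$$
A *bump of scale $r$ and centre $y$* is a function $\phi$ supported in $B(y,2r)$ with Lipschitz constant at most $1/r$. We call it *admissible* if
$$\Delta\Psi(r)\le1\qquad\text{and}\qquad C_1\max(r,\tau)\le|y|\le3R,$$
where $C_1$ is a large constant. Put $m_\phi=r^d|y|^{-d-\alpha}$ and
$$\partial_x\phi=\phi(Y+x)-\phi(Y)-\phi(x).$$

**Lemma 4.4.** *For an admissible bump, under any $P_f$, we have $P(Y\in B(y,2r))\le C\Delta m_\phi$ and*
$$\int E(\partial_x\phi)^2\nu_0(dx)+E|\Sigma^{1/2}\nabla\phi(Y)|^2\le Cm_\phi\,\Delta\Psi(r),\tag{4.6}$$
$$\int E|\partial_x\phi|\,(1\wedge|x|/r)^{s\wedge1}\nu_0(dx)\le Cm_\phi\sqrt{\Delta\Psi(r)}.\tag{4.7}$$

*Proof.* The variable $Y$ is the sum of the Gaussian part, the jumps larger than $r$, and a remainder $Y^0$. The remainder consists of the compensated smaller jumps and a drift of size $O(\Delta r^{1-\alpha})$. By (A.4), $E|Y^0|^p\le C_p\Delta r^{p-\alpha}$ for $p\ge2$. The number of jumps larger than $r$ is Poisson with mean at most $C\Delta\Psi(r)$. Therefore
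$$E(1\wedge|Y|/r)^2\le C\Delta\Psi(r).\tag{4.8}$$
For the same reasons, if $Y_u$ denotes $Y$ without the jumps larger than $u\ge r$, then $E|Y_u|^p\le C_pu^p$.

Let $B'$ be any ball of radius $2r$ at distance at least $|y|/4$ from $0$. By Mecke's formula, the probability that $Y\in B'$ and that the largest jump has size in $(u,2u]$ is at most
$$\Delta\int_{u<|x|\le2u}P(Y_{2u}+x\in B')\,f(x)\nu_0(dx)\le C\Delta r^du^{-d-\alpha}\min\big(1,(u/|y|)^{d+3}\big).$$
The sum over $u=2^jr$, $j\ge0$, is at most $C\Delta m_\phi$.

If $Y\in B'$ and no jump exceeds $r$, then $Y^0$ or the Gaussian part has norm at least $|y|/8$. The first event has probability at most $C\Delta m_\phi$, by Markov's inequality with $p=d+3$. The second occurs only in case (B). For large $C_1$ its probability is at most $C\Delta^{1+d/2}\le C\Delta m_\phi$. Thus $P(Y\in B')\le C\Delta m_\phi$. This also bounds the gradient term in (4.6).

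Let $q\in\{1,2\}$. For $|x|\le|y|/2$ we have $\phi(x)=0$, so
$$E|\partial_x\phi|^q\le C(1\wedge|x|/r)^q\Delta m_\phi.$$
Integrate this using (4.1), noting that $1+(s\wedge1)>\alpha$. The range $|x|>|y|/2$ contributes at most
$$C\Psi(r)E|\phi(Y)|^q+C|y|^{-d-\alpha}E\!\int|\phi(Y+x)-\phi(x)|^qdx\le Cm_\phi\big(\Delta\Psi(r)+E(1\wedge|Y|/r)^q\big).$$
Now apply (4.8). ∎

**Lemma 4.5.** *There is $c_0>0$ with the following property. If $\tau\le r\le c_0$ and $\Delta\Psi(r)\le c_0$, there is a family $\Phi_r$ of at most $Cr^{-d}$ admissible bumps of scale $r$ such that, for all $f,f'\in\mathscr F$,*
$$\|f-f'\|_*\le Cr^s+C\max_{\phi\in\Phi_r}\frac{|E_f\phi(Y)-E_{f'}\phi(Y)|}{\Delta m_\phi}.$$

*Proof.* Within distance $Cr$ of each point of a minimal $r$-net of $J$, choose a ball $B(y,r)\subset I$ with $|y|\ge C_1r$. Let $\Phi_r$ consist of the functions $c(1-|t|)_+t^j$, where $t=(x-y)/r$ and $j$ is a multi-index with $|j|\le\lceil s\rceil$.

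Put $h=f-f'$ and $\omega=\|h\|_\infty+r^s$. Taylor's formula at $0$, together with the equivalence of norms on polynomials, gives
$$|h(x)|\le C\omega(1\wedge|x|/r)^{s\wedge1}\quad\text{on }I.$$
By (4.1), it follows that $\|h\|_*\le C\omega$.

Along $f_t=f'+th$, formulas (A.1) and (A.2) give
$$\frac d{dt}E_{f_t}\phi(Y)=\Delta\int E_{f_t}[\phi(Y+x)-\phi(Y)]\,h(x)\,\nu_0(dx).$$
Hence, by (4.7),
$$\Big|E_f\phi(Y)-E_{f'}\phi(Y)-\Delta\int\phi h\,d\nu_0\Big|\le C\sqrt{c_0}\,\omega\,\Delta m_\phi .$$

Near a point where $|h|$ attains its maximum over $I$, the function $h$ is within $Cr^s$ of a polynomial $P$. On the nearby chosen ball, $g\asymp|y|^{-d-\alpha}$. Testing $h$ against $(1-|t|)_+P$ therefore shows that
$$\max_{\phi\in\Phi_r}\,m_\phi^{-1}\Big|\int\phi h\,d\nu_0\Big|\ge c\|h\|_\infty-Cr^s.$$
For small $c_0$, the error term is absorbed. ∎

Assume now that $\Delta\le T^{-\eta}$. With the convention $\Delta^{1/0}=0$ and a large constant $C_2$, put
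$$r_*=\max\big(T^{-1/(2s+d)},\Delta^{1/\beta}\big)\log T,\qquad\omega=C_2r_*^s,\qquad K=r_*^{-d}(\log T)^{C_2},$$
$$U(f_0)=\{f\in\mathscr F:\ \|f-f_0\|_*\le\omega,\ \ nH^2(f,f_0)\le K\}.$$
Since $2s>d$, these $\omega$ and $K$ satisfy the conditions of Lemma 4.3, with a different $\eta$. Lemma 4.5 applies to every $r\in[r_*,c_0]$.

**Lemma 4.6.** *In both $\mathscr Q_n$ and $\mathscr G_n$, even with the sample size halved, there is an estimator $\hat f$ with countably many values in $\mathscr F$ such that $f\in U(\hat f)$ with probability at least $1-C/T$.*

*Proof.* *Hellinger distance.* Group the parameters according to the vectors $c_\lambda(f-1)$ with $z_\lambda\ge1$, rounded to mesh $T^{-1/2}$. By Lemma 4.2, the number of groups has logarithm at most $CT^{d/(2s+d)}\log T$. Within a group,
$$nH^2(f,f')\le CT\|f-f'\|^2\le CT^{d/(2s+d)}.$$

There is a second covering when $\beta>0$ and $\Delta^{1/\beta}\ge T^{-1/(2s+d)}$. In that case $\log n\le C\log T$. Let $q_f$ be the density of the increment without the jumps larger than $R$. The law of those jumps does not depend on $f$, so $H^2(f,f')\le\|q_f-q_{f'}\|_{L^1}$. We have $\int e^{|x|}q_f\le C$ and, by (H1) and (H2), $|\hat q_f(\xi)|\le Ce^{-c\Delta|\xi|^\beta}$.

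Periodize $q_f$ with period $C\log n$. Its Fourier coefficients at frequencies below $(C\log n/\Delta)^{1/\beta}$, rounded to mesh $n^{-C}$, determine $q_f$ to within $1/n$ in $L^1$. This covering has $nH^2\le1$, and its cardinality has logarithm at most $\Delta^{-d/\beta}(\log T)^C$. It is valid up to $\Delta=1$.

By Fact A.2, each experiment has an estimator $\tilde f$ such that $nH^2(f,\tilde f)<K/4$ with probability at least $1-1/T$.

*The norm $\|\cdot\|_*$ in $\mathscr Q_n$.* For $\phi\in\Phi_{r_*}$ we have $Tm_\phi\ge cr_*^{-2s}\log T$. By Bernstein's inequality and Lemma 4.4, with probability at least $1-C/T$, every empirical mean of $\phi(Y)$ is within $C\Delta m_\phi r_*^s$ of its expectation. Let $\hat f$ be the first element of a countable dense subset of $\mathscr F$ that satisfies these constraints strictly and has $nH^2(\hat f,\tilde f)<K/4$. Lemma 4.5 gives the claim.

*The norm $\|\cdot\|_*$ in $\mathscr G_n$.* Split the observation into a fixed number of independent copies. This multiplies the noise level by a constant. Use the first copy to construct $\tilde f$.

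By Lemma 4.4, $|E_f\phi(Y)-E_{f'}\phi(Y)|\le CH(f,f')\sqrt{\Delta m_\phi}$. Lemma 4.5 with $r=\max(r_*,T^{-1/(4d)})$ then gives $\|f-\tilde f\|_*\le T^{-c}$.

Suppose that $f_0$ is known to satisfy $\|f-f_0\|_*\le\omega'$, where $r_*^s\le\omega'\le T^{-c}$. For $\phi\in\Phi_{r_*}$, write $\bar\phi=\phi(\cdot-\mu_{r_*})$. Integrating a fresh copy against $\bar\phi\sqrt{p_{f_0}}$ yields a Gaussian statistic with variance at most $C\Delta m_\phi/n$ and mean
$$2\int\bar\phi\sqrt{p_{f_0}p_f}-\int\bar\phi\,p_{f_0}=E_f\phi(Y)-\int\bar\phi\,(\sqrt{p_f}-\sqrt{p_{f_0}})^2 .$$
Split the last integral according to whether $|u_f|\le\omega'^{3/4}$. By Lemma 4.4 and (4.5) with $p$ large, it is $O(\omega'^{3/2}\Delta m_\phi)$.

Choosing a parameter compatible with these statistics therefore improves $\omega'$ to $C(r_*^s+\omega'^{3/2})$. A bounded number of such steps reaches $Cr_*^s$. At the last step we impose the Hellinger constraint as well. ∎

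*Proof of Theorem 2.1.* **(a)** Combine Lemma 4.3 for $\mathcal A=\sigma(X_\Delta)$ with Lemmas 4.6 and A.3.

**(b)** By (a), it is enough to treat $T^{-\eta}\le\Delta\le1$ for one small $\eta$. The exponents $C$ below do not depend on $\eta$.

Let $\bar g$ equal $g$ outside $B(0,R)$, and equal a positive constant below $\kappa g/2$ inside. By (2.1), $\bar g(x+y)\le Ce^{C|y|}\bar g(x)$ everywhere. Write $p_f=q_f*\Pi$, where $\Pi$ is compound Poisson with intensity $\Delta\bar g$, and $q_f$ now has Lévy density $\Delta(fg-\bar g)$.

Let $\varpi$ be the density of the absolutely continuous part of $\Pi$. Then
$$\varpi(x+y)\le Ce^{C|y|}\varpi(x),\qquad\varpi(x)\ge c\Delta e^{-C|x|},\qquad p_{f_0}\ge c\,\varpi,$$
the last because the densities $q_{f_0}$ are tight. For a large constant $A$, let $\|q\|_{\mathcal H}$ be the Sobolev norm of order $d$ of $e^{A\sqrt{1+|y|^2}}q(y)$. These inequalities give
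$$|q*\Pi|\le C\Delta^{-1}\|q\|_{\mathcal H}\;p_{f_0}.$$
Hence $u_f=p_f/p_{f_0}-1=\langle a_f,v\rangle_{\mathcal H}$, where $|v|\le1$ and $a_f=C\Delta^{-1}(q_f-q_{f_0})$.

The jumps of $q_f$ are bounded. So for each real vector $\xi'$,
$$|\hat q_f(\xi+i\xi')|\le C_{\xi'}\exp(-c_{\xi'}\Delta|\xi|^\beta).$$
Thus each derivative of $q_f$, multiplied by any fixed exponential weight, is $O(\Delta^{-C})$ in $L^2$ and in $L^\infty$. Interpolation and $|\hat\Pi|\ge c$ give
$$\|a_f\|_{\mathcal H}\le C\Delta^{-C}\|q_f-q_{f_0}\|_{L^2}^{9/10}\le C\Delta^{-C}H(f,f_0)^{9/10}.$$

Take $\eta$ small. The second covering in Lemma 4.6 localizes both experiments to the sets $\{f:nH^2(f,f_0)\le n^{1/10}\}$. On such a set, $|u_f|\le\|a_f\|_{\mathcal H}\le n^{-1/3}$. Apply Lemma 4.1 with $\omega=\zeta=n^{-1/3}$, $K=Cn^{1/10}$ and $\Lambda=n$. Replacing $\sqrt n\,u_f$ by $2\sqrt n(\sqrt{1+u_f}-1)$ costs $C\omega\sqrt K$. Lemma A.3 completes the proof.

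**(c)** Fix $T$ and a finite subset of $\mathscr F$, and let $n=2^j\to\infty$. By martingale convergence, the likelihood ratios of the samples converge in $L^1$ to those of the path. So the sampled experiment converges to the continuous one on this subset.

The affinities converge too, which gives $nH^2(f,f')\to T\|\sqrt f-\sqrt{f'}\|^2$. So the blurred Gaussian experiment converges to (1.1) on this subset. Pass to the limit in (a), and then take the supremum over finite subsets. ∎

### 4.2. Proof of Theorem 2.2

Under $P_{f_0}$, let $S(h)$ be the compensated sum of $h$ over the jumps in $[0,\Delta]$. It is the score of the path in the direction $h$. The information lost through sampling, per unit time, is
$$\mathcal L(h)=\Delta^{-1}E\big(S(h)-E[S(h)\mid X_\Delta]\big)^2\le\int h^2f_0\,d\nu_0 .$$
Its square root is a seminorm. We proceed as follows.

- Step 1 bounds $\mathcal L$ from above and shows that the loss can be undone (Lemmas 4.7–4.9).
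- Step 2 bounds $\mathcal L$ from below and gives a decision problem that detects the loss (Lemmas 4.10 and 4.11).
- Step 3 transfers both conclusions to the Lévy experiments, using Lemma 4.3.

In case (G), put $\ell_\lambda=\Delta\Psi(r_\lambda)$. In cases (S) and (B), let $\bar\tau=\max(\Delta^{1/\beta},\tau)$, fix $0<b_0<\min(2-\alpha,\beta,s)$ with $e(b_0)>0$, and put
$$\ell_\lambda=\begin{cases}\min(1,\Delta r_\lambda^{-\beta})&\text{if }|y_\lambda|\ge C_1\max(r_\lambda,\tau),\\(\bar\tau/r_\lambda)^{b_0}&\text{otherwise.}\end{cases}$$

**Lemma 4.7.** *For $h\in C_0^s$, we have $\mathcal L(h)\le C\sum_\lambda W_\lambda\ell_\lambda|c_\lambda h|^2$.*

*Proof.* We divide the indices into three groups.

*Admissible indices.* Suppose that $\Delta\Psi(r_\lambda)\le1$ and $|y_\lambda|\ge C_1\max(r_\lambda,\tau)$. There are finitely many such $\lambda$. Summing over them, put
$$F=\sum\big[h_\lambda(X_\Delta-\mu_{r_\lambda})-S(h_\lambda)\big].$$
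Then $\Delta\,\mathcal L(\sum h_\lambda)\le\operatorname{Var}F$. Adding a jump $x$ changes $F$ by $\sum\partial_xh_\lambda$.

Let $r'$ be the smallest scale present. Then $|\mu_{r_\lambda}-\mu_{r'}|\le Cr_\lambda\Delta\Psi(r')\le Cr_\lambda$. So the term $\partial_xh_\lambda$ vanishes unless one of the three points $x$, $X_\Delta-\mu_{r'}$ and $X_\Delta-\mu_{r'}+x$ lies in $B(y_\lambda,Cr_\lambda)$. By Lemma 4.2(ii),
$$\Big(\sum\partial_xh_\lambda\Big)^2\le C\sum W_\lambda(\partial_xh_\lambda)^2,$$
and the same holds for the gradients. The Poincaré inequality (A.3) and (4.6) give the required bound.

*Central indices.* Suppose that $|y_\lambda|<C_1r_\lambda$. Use a Whitney partition of unity of $\mathbb R^d\setminus\{0\}$ to split $h_\lambda$. For each dyadic $u\le Cr_\lambda$, we obtain boundedly many bumps of scale $cu$ at distance of order $u$ from $0$. Since $h_\lambda(0)=0$, their coefficients are $O(|\pi_\lambda h|\,u/r_\lambda)$.

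For an admissible piece, apply (A.3) and (4.6). For any other piece, use $\mathcal L\le C\|\cdot\|^2$. In cases (S) and (B) this gives
$$\mathcal L(h_\lambda)^{1/2}\le C|c_\lambda h|\sum_u(u/r_\lambda)^{1-\alpha/2}(\bar\tau/u)^{b_0/2}\le C|c_\lambda h|\,\ell_\lambda^{1/2}.$$
In case (G), the same holds with $\Delta\Psi(cu)$ in place of $(\bar\tau/u)^{b_0}$. By Lemma 4.2(ii) at $x=0$, the sum of $W_\lambda^{-1}$ over central indices is bounded. The triangle and Cauchy–Schwarz inequalities finish this group.

*Remaining indices.* Here $\ell_\lambda\ge1$, and (4.3) suffices. ∎

**Lemma 4.8.** *Under (2.2), we have $\mathcal S:=\sum_\lambda W_\lambda^3\ell_\lambda^2\min(1,z_\lambda)\to0$.*

*Proof.* In case (G), $z_\lambda\le Tr_\lambda^{2s}$, so $\Psi(r_\lambda)\le CW_\lambda\log T$. Lemma 4.2(iii) gives
$$\mathcal S\le C\Delta^2T^{d/(2s+d)}\log^2T\le C\mathcal R^2.$$

In cases (S) and (B), condition (2.2) implies $\bar\tau/x_T\to0$. We always have $\ell_\lambda\le(\bar\tau/r_\lambda)^{b_0}$. Since $e(b_0)>0$, (4.4) shows that the indices with $\rho_\lambda\le x_T$ contribute at most $C(\bar\tau/x_T)^{2b_0}$.

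The central indices with $\rho_\lambda>x_T$ contribute at most the same amount. Indeed, there are boundedly many of them per scale, and they satisfy $W_\lambda\le C(r_\lambda/x_T)^{2s\epsilon_0}$.

For all other indices, $\ell_\lambda=\min(1,\Delta r_\lambda^{-\beta})$ when $n$ is large. If $\beta<s$, then (4.4) with $b=\beta$ bounds their contribution by $C\mathcal R^2$. If $\beta\ge s$, note that $e(s)=-\alpha<0$, and choose $0<b<s$ with $e(b)<0$. Then $\ell_\lambda\le(\bar\tau/r_\lambda)^b$, and (4.4) gives the bound $C(\bar\tau/x_T)^{2b}$. ∎

**Lemma 4.9.** *Let $L$ and $D$ be symmetric matrices with $0\le L\le\mathrm{Id}$, $L\le D$ and $D>0$. There is a matrix $F$ with $\|F\|\le1$ such that $A=\mathrm{Id}+FD$ satisfies $A^\top A=\mathrm{Id}-L$.*

*Proof.* Put $B=D^{-1}$, $Q=(B(\mathrm{Id}-L)B)^{1/2}$ and $F=Q-B$. Then $A=QD$, which gives the identity. Also $QF+FB=-BLB$. So if $Fv=tv$ with $v\ne0$, then
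$$|t|\,\langle v,(Q+B)v\rangle=\langle Bv,LBv\rangle\le\langle v,Bv\rangle.$$
Hence $|t|\le1$. ∎

For the lower bound, take $f_0=1$. Fix a truncated open cone $\mathcal C\subset I\cap B(0,R)$ with vertex $0$. Fix a smooth function $\phi_0$, supported in the unit ball and equal to $x_1$ on $B(0,1/2)$.

**Lemma 4.10.** *Let $B=B(y,r)\subset\mathcal C$, with $r\le|y|/2$ and $r$ small. Put $\phi=\phi_0((\cdot-y)/r)$. Then*
$$\mathcal L(\phi)\ge c\min(1,\Delta\Psi(r))\,\|\phi\|^2.$$
*In case (B), there is also $c_1>0$ such that $\mathcal L(\phi)\ge c\|\phi\|^2$ whenever $|y|\le c_1\tau$.*

*Proof.* Let $m=\nu_0(B)\asymp\|\phi\|^2$. The jumps in $B$ have a law comparable to the uniform law. We use two properties of a mean conditional variance. It decreases when more is revealed. Being a minimal mean square error, it also changes by a bounded factor when the law is replaced by a comparable one.

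Suppose first that $\Delta m>1$. Pair the jumps in $B$ in order of time. Reveal the sum of each pair, and everything except the sizes within pairs. Since $\phi_0$ is not affine on the unit ball, each pair leaves a mean conditional variance of at least $c$. The expected number of pairs is at least $c\Delta m$. Hence $\mathcal L(\phi)\ge cm$.

Suppose now that $\Delta m\le1$. With probability at least $\Delta m/e$, there is exactly one jump $\xi$ in $B$. If $\xi'$ is independent of $\xi$ and has a law comparable to the uniform law on a cube of diameter $t\le r/8$, then
$$E\operatorname{Var}(\phi(\xi)\mid\xi+\xi')\ge c(t/r)^2.\tag{4.9}$$
Indeed, take both laws uniform. With probability at least $c$, the conditional law of $\xi$ is then uniform on a cube of diameter $t$ on which $\phi$ is affine with slope $1/r$.

In case (B), let $\xi'$ be the Gaussian part. Reveal all the other jumps, and the cube containing $\xi'$ in a grid of diameter $t=\min(\sqrt\Delta,r)/8$. With probability at least $c$, this cube is within $C\sqrt\Delta$ of $0$, and (4.9) applies. This proves the first claim in case (B).

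In cases (G) and (S), take a grid of diameter $r/8$. Keep the cubes that lie in $\mathcal C\setminus B$ at distance at least $r$ from $0$. Their total $\nu_0$-mass is at least $c\Psi(r)$. So with probability at least $c\min(1,\Delta\Psi(r))$, some jump falls in one of them. Let $\xi'$ be the first such jump. Reveal its cube and all jumps other than $\xi$ and $\xi'$, and apply (4.9).

For the last claim, we may assume $r\ge\sqrt\Delta$, by the first claim. Then $\Delta$ is small and $m\le C\Delta^{-\alpha/2}$. Shifting the Gaussian part gives
$$|EF(X_\Delta+x)-EF(X_\Delta)|\le\big(EF(X_\Delta)^2\big)^{1/2}\exp\big(x^\top\Sigma^{-1}x/2\Delta\big).$$
By (A.2) and the Cauchy–Schwarz inequality, for small $c_1$,
$$1-\frac{\mathcal L(\phi)}{\|\phi\|^2}\le\Delta m\sup_{x\in B}e^{x^\top\Sigma^{-1}x/\Delta}\le C\Delta^{1-\alpha/2-Cc_1^2}\le\frac12.\qquad∎$$

**Lemma 4.11.** *Let $0\le G\le\mathrm{Id}$ be an $N\times N$ matrix, and let $0<a\le1$. Let $\delta$ be the deficiency of $\mathcal N(G^{1/2}\theta,\mathrm{Id})$ with respect to $\mathcal N(\theta,\mathrm{Id})$, for $\theta\in[-a,a]^N$. Then*
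$$(1-\delta)\Big(\sum_i(1-G_{ii})^2\Big)^{1/2}\le C_a\sqrt\delta.$$

*Proof.* Give $\theta$ the standard Gaussian law conditioned on the cube. For decisions $t$ in the cube, use the loss
$$F(\theta,t)=\sum_iw_i(\theta_i-t_i)^2,\qquad w_i\propto1-G_{ii},\quad\sum_iw_i^2=1.$$
This loss is $4$-Lipschitz in each argument.

Write the observation as $y=G^{1/2}\theta+Z$. By the Brascamp–Lieb inequality [4], the prior and all posteriors satisfy the Poincaré inequality with constant $1$. In particular the posterior mean, whose Jacobian is $\operatorname{Cov}(\theta\mid y)G^{1/2}$, is $1$-Lipschitz. Its loss $F_G$ is therefore $C$-Lipschitz in $(\theta,Z)$, and $\operatorname{Var}F_G\le C$.

For any randomized decision $t$, we have
$$F(\theta,t)\ge F':=F(\theta,t)-E[F(\theta,t)\mid y,t]+E[F_G\mid y].$$
Here $EF'=EF_G$ and $\operatorname{Var}F'\le C$.

Let $\delta'>\delta$. By the definition of deficiency, some decision $t$ has a loss whose law is within $\delta'$ of that of $F_{\mathrm{Id}}$. Couple the two losses so that they agree outside an event $\Omega'$ of probability at most $\delta'$. Then $\Gamma=EF_G-EF_{\mathrm{Id}}\ge0$ satisfies
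$$\Gamma\le E(F'-F_{\mathrm{Id}})1_{\Omega'}\le\delta'\Gamma+C\sqrt{\delta'}.$$

Finally, let $\mathrm{mse}(t)=E\operatorname{Var}(\theta_1\mid\sqrt t\,\theta_1+Z_1)$. By [12],
$$\mathrm{mse}'(t)=-E\big[\operatorname{Var}(\theta_1\mid\sqrt t\,\theta_1+Z_1)^2\big]\le-\mathrm{mse}(1)^2\qquad(t\le1).$$
Revealing the other coordinates when estimating $\theta_i$ gives
$$\Gamma\ge\sum_iw_i\big(\mathrm{mse}(G_{ii})-\mathrm{mse}(1)\big)\ge c_a\Big(\sum_i(1-G_{ii})^2\Big)^{1/2}.\qquad∎$$

*Proof of Theorem 2.2.* By Theorem 2.1(c), it suffices to compare $\mathscr Q_n$ with $\mathscr P_n$.

**Evaluation of the criterion.** In case (G), $\Psi(r_T(\rho))\asymp\log T$ on $[x_T,1]$, so $\mathcal R\asymp\varepsilon_n$. In the other cases,
$$\mathcal R^2=\Delta^2x_T^{-2\beta}\int_1^{1/x_T}t^{e(\beta)-1}dt,$$
and $e(\beta)$ has the sign of $s-s_*$. Thus $\mathcal R\asymp\varepsilon_n$ in case (S), and in case (B) with $s>s_*$. In the latter case, $\varepsilon_n\to0$ gives $\Delta\le x_T^2T^{-c}$, and hence $\tau/x_T\to0$.

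In case (B) with $s\le s_*$, we have
$$c\Delta x_T^{-2}\le\mathcal R\le C\varepsilon_n,\qquad\frac{\tau^2}{x_T^2}=\varepsilon_n\frac{\log(e/\Delta)}{\log T}.$$
If $\Delta>x_T$, then $\mathcal R\ge c/x_T$. If $\Delta\le x_T$, then
$$c\log T\le\log(e/\Delta)\le C\log T+|\log\varepsilon_n|.$$

So in all cases $\varepsilon_n\to0$ is equivalent to (2.2), and $\varepsilon_n\to\infty$ implies $\mathcal R+\tau/x_T\to\infty$.

**Sufficiency.** Assume (2.2). Then $\Delta\le T^{-\eta}$ for some $\eta>0$. The estimator of Lemma 4.6 for $\mathscr Q_n$ is also available in $\mathscr P_n$. By Lemma A.3 and Fact A.1, it is enough to compare the two experiments uniformly on finite subsets of $U(f_0)$.

Given such a subset, let $V\subset L^2(f_0\nu_0)$ be the span of the functions $h=f/f_0-1$, with norm $|\cdot|_V$. Write $\mathcal L(h)=\langle h,Lh\rangle$ on $V$. By Lemma 4.7,
$$L\le D:=C\sum_\lambda W_\lambda\ell_\lambda\,c_\lambda^*c_\lambda .$$
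Write $D=D_1+D_2$, where $D_1$ contains the terms with $z_\lambda\ge1$. By duality, the second inequality in (4.3) gives
$$\Big|\sum_\lambda c_\lambda^*t_\lambda\Big|_V^2\le C\sum_\lambda W_\lambda|t_\lambda|^2.$$
The maps $c_\lambda$ have bounded rank and bounded norm, and $T|c_\lambda h|^2\le Cz_\lambda$. Hence the series defining $D$ converges, and for each of our parameters $h$,
$$\|D_1\|_{HS}^2+T|D_2h|_V^2\le C\mathcal S\to0,\tag{4.10}$$
by Lemma 4.8. Also $D>0$, by (4.3).

Let $A=\mathrm{Id}+FD$ be given by Lemma 4.9. The Gaussian shift with drift $\sqrt n\,E[S(h)\mid X_\Delta]$ is equivalent to the one with drift
$$\sqrt T\,Ah=(\mathrm{Id}+FD_1)\sqrt T\,h+\sqrt T\,FD_2h .$$
By (4.10) and Fact A.1, it is within $C\sqrt{\mathcal S}$ of the shift with drift $\sqrt T\,h$. That shift is equivalent to the one with drift $\sqrt n\,S(h)$.

It remains to connect these two shifts with the Lévy experiments. By (4.10), Lemma 4.3 and (A.1),
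$$\tfrac12\sqrt T|h|_V-o(1)\le\sqrt T|Ah|_V\le C\sqrt K+C\sqrt{T\Delta}\,|h|_V^2 .$$
Since $\sqrt\Delta\,|h|_V\le C\omega\to0$, it follows that $T|h|_V^2\le CK$. So Lemma 4.3 applies to the path as well as to the increment. In both cases, by (A.1), replacing $u_f$ by $E[S(h)\mid\mathcal A]$ changes the drift by at most
$$C\sqrt{T\Delta}\,|h|_V^2\le CK/\sqrt T\to0.$$
This proves $\mathbf\Delta(\mathscr Q_n,\mathscr P_n)\to0$.

**Necessity.** Fix a small $t_0>0$. Let $\rho$ run through a geometric sequence from $t_0x_T$ up to a small constant. For each $\rho$, place in $\mathcal C$, at distance of order $\rho$ from $0$, a number of order $(\rho/r_T(\rho))^d$ of balls with radius of order $r_T(\rho)$. We choose all the balls disjoint and as in Lemma 4.10, with the first one inside $B(0,t_0x_T)$. Constants may depend on $t_0$.

Let $r_i$ be the radii, and let $\psi_i=\phi_i/\|\phi_i\|$ be the corresponding normalized functions. Since $T\|\phi_i\|^2\asymp r_i^{-2s}$, the functions
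$$f_\theta=1+T^{-1/2}\sum_i\theta_i\psi_i,\qquad|\theta_i|\le a,$$
belong to $\mathscr F$ when $a$ is small. They satisfy $\|f_\theta-1\|_\infty+\|f_\theta-1\|\le CT^{-s/(2s+d)}$.

Apply Lemma 4.3 with $K=CT^{d/(2s+d)}$, together with (A.1). On this family, $\mathscr P_n$ is asymptotically equivalent to $\mathcal N(\theta,\mathrm{Id})$. Likewise $\mathscr Q_n$ is asymptotically equivalent to $\mathcal N(G^{1/2}\theta,\mathrm{Id})$, where $0\le G\le\mathrm{Id}$ and $1-G_{ii}=\mathcal L(\psi_i)$.

By Lemma 4.10,
$$\sum_i\mathcal L(\psi_i)^2\ge c\sum_i\min(1,\Delta\Psi(r_i))^2\ge c\min(1,\mathcal R^2).$$
If $\tau/x_T$ stays above a positive constant along a subsequence, choose $t_0$ so small that the first ball lies in $B(0,c_1\tau)$. Then $\mathcal L(\psi_1)\ge c$. So whenever (2.2) fails, the sum stays away from zero along a subsequence. By Lemma 4.11, so does the deficiency.

Finally, suppose that $\mathcal R+\tau/x_T\to\infty$. Along a subsequence where $\Delta\Psi(x_T)+\tau/x_T\to\infty$, the number of $i$ with $\mathcal L(\psi_i)\ge c$ tends to infinity. Along a subsequence where this quantity is bounded, the sum is at least $c\mathcal R^2\to\infty$. In both cases Lemma 4.11 forces the deficiency to tend to $1$. ∎

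## 5. Proofs of the examples

**Example 3.1.** We are in case (G), and the stated quantity is $\varepsilon_n^{4s+2}$. The functions $e^{-\lambda x}$ on $[0,1]$ extend to members of $\mathscr F$ for every $s$, with $R=2$ and suitable $\kappa$ and $M$. Given $a>0$, choose $s$ with $(4s+3)a>1$.

**Example 3.2.** Here $\alpha=\beta=1$ and $s_*=5/2$. The three quantities are $\varepsilon_n^{2s-1}$, $\varepsilon_n^4$ and $\varepsilon_n^{4s+2}$.

**Example 3.3.** For $|x|\ge1$, the function $\log g$ is Lipschitz in $|x|$. So (2.1) holds and Theorem 2.1(b) applies. In case (B), $s_*=2+5\alpha/2$, and the stated quantity is $\varepsilon_n^{s-\alpha/2}$. ∎

## Appendix A. Background

### A.1. Le Cam theory of statistical experiments

All our experiments are dominated and are defined on standard Borel spaces.

**Fact A.1** (see [14]). The Le Cam distance is the supremum of its values on finite subsets of the parameter set. It is unchanged by passing to a sufficient statistic.

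A Gaussian shift with drift $\mu_\theta$ in a Hilbert space is determined, up to equivalence, by the distances $|\mu_\theta-\mu_{\theta'}|$. Two shifts in the same space are within $\sup_\theta|\mu_\theta-\mu'_\theta|$ of each other.

If $Q$ is a matrix with $\|Q\|_{HS}\le1/2$, the shifts with drifts $\mu_\theta$ and $(\mathrm{Id}+Q)\mu_\theta$ are within $C\|Q\|_{HS}$. To see this, multiply the observation by $(\mathrm{Id}+Q)^{\pm1}$ and compute the Kullback–Leibler divergence.

**Fact A.2** (see [3, 14]). Suppose that a family of densities is covered by at most $e^K$ Hellinger balls with $nH^2\le K$, centred in the family, where $K\ge1$. From $n$ independent observations, one can select a centre whose distance to the true density satisfies $nH^2\le C(K+t)$, with probability at least $1-e^{-t}$. The same holds in the Gaussian shift with drift $2\sqrt{np}$, where $p$ is the density.

**Lemma A.3** (sample splitting, as in [21]). *Let $\mathscr E=\mathscr E_1\otimes\mathscr E_2$ and $\mathscr E'=\mathscr E_1'\otimes\mathscr E_2'$. Suppose that, for $i=1,2$, the experiments $\mathscr E_i$ and $\mathscr E'_i$ are within $\epsilon$ on every set $U(f_0)$. Suppose also that $\mathscr E_1$ and $\mathscr E_2'$ have countably valued estimators with $\sup_fP_f(f\notin U(\hat f))\le\epsilon$. Then $\mathbf\Delta(\mathscr E,\mathscr E')\le4\epsilon$.*

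*Proof.* Use the estimator from $\mathscr E_1$ to select the local kernel acting on the second factor. This shows that $\mathscr E$ is within $2\epsilon$ of $\mathscr E_1\otimes\mathscr E_2'$. Then use the estimator from $\mathscr E_2'$ for the first factor. ∎

We apply this lemma with sample sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$.

### A.2. Lévy processes

The increments have densities, and the laws $P_f$ are equivalent on finite time intervals [23, Theorems 27.7, 33.1 and 33.2]. The Hellinger affinity of $P_f$ and $P_{f'}$ on $[0,t]$ is $\exp(-\frac t2\|\sqrt f-\sqrt{f'}\|^2)$.

Work under $P_{f_0}$, and put $\nu=f_0\nu_0$. Let $\tilde N$ be the compensated jump measure. For $f=(1+h)f_0$, the likelihood ratio process solves
$$L_t=1+\int_0^t\!\!\int L_{u-}h(x)\,\tilde N(du,dx).$$
Its supremum over $[0,1]$ has all moments bounded, uniformly over $\mathscr F$. The $j$-th term of its chaos expansion at time $\Delta$ has second moment $(\Delta\int h^2d\nu)^j/j!$. Hence
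$$E(L_\Delta-1-S(h))^2\le C\Delta^2\|h\|^4.\tag{A.1}$$

Let $F$ be bounded, and suppose that $F$ is Lipschitz or that $h$ vanishes near $0$. Mecke's formula [13] gives
$$E[S(h)F(X_\Delta)]=\Delta\int h(x)\,E[F(X_\Delta+x)-F(X_\Delta)]\,\nu(dx).\tag{A.2}$$

Let $F$ be a square integrable function of the jumps in $[0,\Delta]$ and of the Gaussian increment, Lipschitz in the latter. Let $D_xF$ be the effect of adding a jump $x$. The Poisson [13] and Gaussian Poincaré inequalities tensorize to
$$\operatorname{Var}F\le\Delta\int E(D_xF)^2\nu(dx)+\Delta\,E|\Sigma^{1/2}\nabla F|^2.\tag{A.3}$$

Finally, let $Z$ be predictable and $k$ deterministic, both with values in Hilbert spaces. For $p\ge2$, the Bichteler–Jacod inequality [16] gives
$$E\sup_{t\le\Delta}\Big|\int_0^t\!\!\int Z_u\otimes k(x)\,\tilde N(du,dx)\Big|^p\le C_p\,E\sup_{t\le\Delta}|Z_t|^p\,\Big[\Big(\Delta\!\int|k|^2d\nu\Big)^{p/2}+\Delta\!\int|k|^pd\nu\Big].\tag{A.4}$$
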